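\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Fill}{fill}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1:} \textit{#2}\par\nopagebreak}

\title{Spines of minimal area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spine; area functional; soap films; handle decompositions}
\subjclass[2020]{49Q20; 53A10; 57K30; 57R65}

\begin{document}

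\begin{abstract}
We determine the dimensions in which every closed Riemannian manifold has a spine of minimal area, answering a question of Martelli, Novaga, Pluda and Riolo. Every closed Riemannian $3$-manifold has such a spine, made of a minimal surface with soap film singularities and finitely many arcs. This was known for irreducible manifolds.

In each dimension $n\geq4$ the answer is negative. A closed $n$-manifold has a spine of minimal area for every metric if and only if it has a handle decomposition without $1$-handles. In particular, if it is not simply connected, it carries an open set of metrics for which no minimiser exists.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the existence of area minimising spines in closed Riemannian manifolds. We prove that they always exist in dimension three, we show that this fails in every higher dimension, and we identify the manifolds on which it fails.

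\smallskip

A \emph{spine} of a closed $n$-manifold $M$ is a finite polyhedron $P\subset M$ of dimension less than $n$ whose regular neighbourhood is the complement of a ball. Its strata may have different dimensions. A Riemannian metric assigns to $P$ an \emph{area} $|P|=\mathcal H^{n-1}(P)$, and we write $\sigma(M)$ for the infimum of the areas of all spines. Martelli, Novaga, Pluda and Riolo asked the following \cite[Question 1.1]{MNPR}.

\begin{question}\label{question}
Is $\sigma(M)$ attained for every closed Riemannian manifold $M$ of dimension $n\geq2$?
\end{question}

Their main theorem gives a positive answer for surfaces. For irreducible $3$-manifolds a positive answer is due to Choe \cite{Choe}. Our first result removes the hypothesis of irreducibility. By a \emph{Plateau complex} we mean a compact minimal surface with the singularities of soap films, that is, triple curves and tetrahedral points.

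\begin{theorem}\label{three}
Every closed Riemannian $3$-manifold $M$ has a spine of minimal area. It can be chosen to be:
\begin{enumerate}
\item a point if $M$ is diffeomorphic to $S^3$,
\item the union of a Plateau complex and finitely many arcs otherwise.
\end{enumerate}
Moreover, the two-dimensional part of any spine of minimal area is a Plateau complex.
\end{theorem}

At a tetrahedral point only $C^{1,\alpha}$ regularity is available, and it is suspected to be sharp \cite{CES}. We therefore allow the simplices of a spine to be of class $C^1$. This does not change $\sigma(M)$, and the next two theorems hold equally for smooth spines.

\smallskip

Three is the last dimension in which the answer to Question \ref{question} is positive.

\begin{theorem}\label{high}
Let $M$ be a closed smooth manifold of dimension $n\geq4$.
\begin{enumerate}
\item If $M$ has a handle decomposition without $1$-handles, it has a spine of minimal area for every metric.
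\item If $M$ is simply connected and has no such decomposition, it has a spine of minimal area for no metric.
\item If $M$ is not simply connected, there is a non-empty $C^\infty$-open set of metrics for which it has no spine of minimal area.
\end{enumerate}
\end{theorem}

Simply connected manifolds of dimension $n\geq5$ are all in case (1), see \cite[Theorem 8.1]{Milnor}. Whether case (2) occurs for $n=4$ is Problem 4.18 of Kirby's list \cite{Kirby}. We do not solve that problem; the theorem shows that it is equivalent to Question \ref{question} for simply connected $4$-manifolds.

Minimisers are lost in high dimension because the infimum ignores the topology of the complement. Call a polyhedron a \emph{cut} if it meets every homotopically non-trivial loop of $M$. Every spine is a cut, but the complement of a cut can be complicated.

\begin{theorem}\label{cuts}
If $M$ is a closed Riemannian manifold of dimension $n\geq4$, then $\sigma(M)$ is the infimum of the areas of all cuts.
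\end{theorem}

The closest earlier work is Choe's \cite{Choe}. Our proof of Theorem \ref{three} does not use his result and covers the irreducible case too. Like Choe, and like Almgren--Simon \cite{AS} and Meeks--Simon--Yau \cite{MSY} for surfaces of controlled genus, we study the varifold limit of a minimising sequence. The main difficulty is that several sheets may collapse onto one. We handle it with a local replacement lemma that needs no assumption on $M$, and with a Bernstein theorem for blow-up limits. Cone and cup competitors are used in the spirit of De Lellis--Ghiraldin--Maggi \cite{DGM}. The list of tangent cones is Taylor's \cite{Taylor}, but we must derive it again, since her class of deformations does not preserve spines. For this we use the paired calibrations of Lawlor--Morgan \cite{LM} and the known duality between equiangular nets and deltahedra, see \cite{Sullivan}.

If the topology of the complement is left free, one is led to fundamental domains of least perimeter. These exist in all dimensions by Cesaroni--Novaga \cite{CN}, see also \cite{Tissot}; those papers do not decide whether the domains are balls.

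\section{Preliminary definitions}

\subsection{Spines.}
The manifold $M$ is always smooth, closed and connected. A \emph{polyhedron} is a subcomplex of dimension less than $n$ of a $C^1$ triangulation. It is a \emph{spine} if the closure of the complement of a regular neighbourhood is a ball; see \cite{Hirsch,RS} for regular neighbourhoods.

A polyhedron can be moved onto one with smooth simplices by a homeomorphism that is piecewise $C^1$-close to the identity \cite{Munkres}. Hence we may smooth polyhedra, and put them in general position, at an arbitrarily small cost in area. We do so without further comment. Homology has coefficients in $\mathbb Z/2$, and $C,c$ denote positive constants that may change from line to line.

\subsection{Graphs and fillings.}
Let $B$ be a closed piecewise smooth ball in a Riemannian $3$-manifold and let $G\subset\partial B$ be a finite graph, possibly with isolated vertices. We write $\ell(G)$ for its length. The \emph{faces} of $G$ are the components of $\partial B\setminus G$.

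\begin{definition}
A \emph{filling} of $G$ is a polyhedron $Q\subset B$ with $Q\cap\partial B=G$ and $H_1(Q)=0$, such that distinct components of $G$ lie in distinct components of $Q$. The infimum of the areas of the fillings is denoted by $\Fill_B(G)$.
\end{definition}

\begin{remark}\label{duality}
A polyhedron $Q\subset B$ with $Q\cap\partial B=G$ is a filling if and only if every component of $X=B\setminus Q$ is simply connected and contains at most one face. Indeed, the definition says that $H_1(Q)=H_1(Q,G)=0$, and Lefschetz duality gives
$$H_1(X,\partial X)\cong H^2(B,Q)\cong H^1(Q),\qquad H_1(X)\cong H^2(B,Q\cup\partial B)\cong H^1(Q,G).$$
Moreover, a compact domain of $\R^3$ with $H_1=0$ is bounded by spheres, hence is simply connected.
\end{remark}

A graph $T$ in a disc $D$ that meets $\partial D$ in a finite set \emph{induces a partition} of this set: two points are in the same \emph{block} if they are connected in $T$. The partition is non-crossing, and every non-crossing partition is induced by a forest whose components all reach $\partial D$. Only forests of this kind will be considered.

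\subsection{Stationary varifolds and least area discs.}\label{tools}
Let $\bY\subset\R^3$ be the union of three half-planes meeting along a line at angles $\frac{2\pi}3$, and let $\bT$ be the cone from the centre of a regular tetrahedron over its edges. Their densities are $\frac32$ and $\frac3\pi\arccos(-\frac13)\approx1.82$. A \emph{Plateau complex} is a compact set that is a $C^{1,\alpha}$ perturbation of a plane, of $\bY$ or of $\bT$ near each point, and whose smooth part is minimal. It is a polyhedron.

We use the monotonicity formula and Allard's rectifiability, compactness and regularity theorems \cite{Allard,SimonBook}, together with the following results.
\begin{enumerate}
\item[(A)] A stationary integral $2$-dimensional cone in $\R^3$ is the cone over a finite geodesic net of $S^2$, with constant multiplicity on each edge \cite{AA}.
\item[(B)] If a stationary integral $2$-varifold in a Riemannian $3$-manifold has $\bY$ or $\bT$, with multiplicity one, as a tangent cone at $x$, then near $x$ it is a multiplicity one $C^{1,\alpha}$ perturbation of that cone \cite{Simon,CES}.
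\item[(C)] Let $V$ be a stationary integral $2$-varifold in a Riemannian $3$-manifold, with stable regular part. Suppose that near no point is $\spt V$ a union of three or more $C^{1,\alpha}$ surfaces with boundary meeting only along their common boundary. Then $\spt V$ is a smooth embedded surface \cite[Theorem 18.1]{Wick}.
\item[(D)] Disjoint piecewise smooth Jordan curves on the boundary of a round ball bound pairwise disjoint embedded least area discs in the ball \cite{MY}. By the classical isoperimetric inequality, such a disc with boundary $\gamma$ has area at most $\ell(\gamma)^2/4\pi$.
\end{enumerate}

\section{Riemannian three-manifolds}
In this section $M$ has dimension three and we prove Theorem \ref{three}.

\subsection{Admissible polyhedra.}
The \emph{chambers} of a polyhedron $P\subset M$ are the components of $M\setminus P$. We say that $P$ is \emph{admissible} if all its chambers are simply connected. It may be disconnected or empty.

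\begin{lemma}\label{tospine}
An admissible polyhedron becomes a spine after removing some open triangles and adding finitely many arcs or a point. Hence $\sigma(M)$ is the infimum of the areas of admissible polyhedra.
\end{lemma}
\begin{proof}
Removing an open triangle that lies between two different chambers preserves admissibility, by van Kampen's theorem. So we can reduce to one chamber. By the Poincar\'e conjecture \cite{MT}, the complement of a regular neighbourhood is then $S^3$ minus finitely many balls. If there are none, we add a point. Otherwise we join the boundary spheres by unknotted arcs in the pattern of a tree, and prolong the arcs to the polyhedron.
\end{proof}

\begin{lemma}[Replacement]\label{replace}
Let $P$ be admissible and let $B\subset M$ be a ball such that $G=P\cap\partial B$ is a graph. For every filling $Q$ of $G$, the polyhedron $P'=(P\setminus B)\cup Q$ is admissible.
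\end{lemma}
\begin{proof}
By Remark \ref{duality}, a chamber of $P'$ is either a simply connected component of $B\setminus Q$, or is obtained from a component $O$ of $M\setminus(P\cup\operatorname{int}B)$ by attaching a separate simply connected piece along each face $F\subset O$. In the second case its fundamental group is the quotient $\Phi$ of $\pi_1(O)$ by the normal closure of the groups $\pi_1(F)$.

Let $\Omega\supset O$ be the chamber of $P$. It is simply connected, so each face $F$ separates it. Therefore $\Omega$ is also obtained from $O$ by attaching a separate connected piece along each $F$. Killing the fundamental groups of these pieces gives a surjection $\pi_1(\Omega)\to\Phi$, so $\Phi$ is trivial.
\end{proof}

\subsection{Constructions of fillings.}
Suppose that for each component $\Gamma$ of $G$ we have chosen a face of $\Gamma$, with complement $\hat\Gamma\subset\partial B$, and that the sets $\hat\Gamma$ are pairwise nested or disjoint. In a thin collar $\partial B\times[0,\delta]$ consider the \emph{cups}
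$$\big(\Gamma\times[0,\delta_\Gamma]\big)\cup\big(\hat\Gamma\times\{\delta_\Gamma\}\big),$$
where larger sets $\hat\Gamma$ are given larger depths $\delta_\Gamma$. The cups are disjoint and acyclic. So they form a filling, with area as close as we like to $\sum|\hat\Gamma|$.

\begin{lemma}\label{cups}
Let $a(\Gamma)$ be the area of the complement of a largest face of $\Gamma$. Then
$$\Fill_B(G)\leq\sum_\Gamma a(\Gamma)\leq C\,\ell(G)^2,$$
where $C$ depends only on the isoperimetric constant of $\partial B$. If $B$ is a cone over $\partial B$, then $\Fill_B(G)$ is also at most the area of the cone over $G$.
\end{lemma}
\begin{proof}
Choose largest faces $F,F'$ of two components $\Gamma,\Gamma'$. If $\Gamma'\subset F$ or $\Gamma\subset F'$, their complements are nested or disjoint. Otherwise $F$ is strictly smaller than the face of $\Gamma'$ containing $\Gamma$, so $|F|<|F'|$, and by symmetry $|F'|<|F|$, which is absurd. The cups now give the first inequality. For the second, apply the isoperimetric inequality to the largest face if it covers more than half of $\partial B$, and to all faces otherwise. For the last assertion, use the cone outside a tiny concentric copy of $B$, and a rescaled filling inside it.
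\end{proof}

\begin{lemma}[Splitting]\label{split}
Let a properly embedded disc $D$ divide $B$ into balls $B_1,B_2$, and put $G_i=G\cap B_i$. Let $T\subset D$ be a forest inducing the same partition of $G\cap\partial D$ as $G_2$. If $Q_i$ is a filling of $G_i\cup T$ in $B_i$, then $Q=Q_1\cup Q_2$ is a filling of $G$.
\end{lemma}
\begin{proof}
Each component of $G_2\cup T$, and hence each component of $Q_2$, contains at most one component of $T=Q_1\cap Q_2$. The Mayer--Vietoris sequence gives $H_1(Q)=0$. It also follows that distinct components of $Q_1$ stay distinct in $Q$, and that a component of $G_2$ missing $\partial D$ is not connected in $Q$ to the rest of $G$. Finally, two points of $G_1$ that are connected in $Q$ are connected in $Q_1$, hence in $G_1\cup T$, hence in $G$.
\end{proof}

\begin{lemma}[Exchange]\label{exchange}
Let $B\subset\R^3$ be convex and let $D\subset\partial B$ be a disc with $|D|\leq\frac12|\partial B|$, whose boundary crosses $G$ at $q$ points. Let $G'$ be obtained from $G$ by replacing $G\cap D$ with a forest that induces the same partition. With $l=\ell(G\cap D)$, we have
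$$\Fill_B(G)\leq\Fill_B(G')+2q|D|+C\min\big\{l^2,\ l\sqrt{|D|}\big\},$$
where $C$ depends only on $B$.
\end{lemma}
\begin{proof}
Push the interior of $D$ slightly into $B$, together with the forest, and apply Lemma \ref{split} with $B_2$ the resulting thin lens. The other ball with its graph is almost isometric to $(B,G')$. In $B_2$ we use Lemma \ref{cups}. At most $q$ components meet $\partial D$, and each has $a(\Gamma)\leq|\partial B_2|$, which is close to $2|D|$. Any other component lies in the interior of $D$, where it encloses an area of at most $\min\{|D|,C\ell(\Gamma)^2\}$.
\end{proof}

\subsection{Limits of minimising sequences.}
Fix smooth admissible polyhedra $P_k$ with $|P_k|=\sigma(M)+\varepsilon_k$ and $\varepsilon_k\to0$, converging as varifolds to $V$. By Lemma \ref{replace}, for every ball $B$ in general position,
\begin{equation}\label{comp}
|P_k\cap B|\leq\Fill_B(P_k\cap\partial B)+\varepsilon_k.
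\end{equation}

\begin{lemma}\label{limit}
The varifold $V$ is stationary and rectifiable, its regular part is stable, and its density is bounded below by a positive constant on $\spt V$.
\end{lemma}
\begin{proof}
Diffeomorphisms preserve admissibility, so none of them decreases the mass of $V$. This gives stationarity and stability. Let $x\in\spt V$ and $A(r)=\|V\|(B_r(x))$. By \eqref{comp}, Lemma \ref{cups}, the coarea formula and Fatou's lemma, for almost every small $r$ we have
$$A(r)\leq C\liminf_k\ell\big(P_k\cap\partial B_r(x)\big)^2\leq CA'(r)^2.$$
Thus $A(r)\geq cr^2$, and Allard's rectifiability theorem applies.
\end{proof}

Let $\V$ be the set of varifolds in $\R^3$ obtained as limits of $V$, read in normal coordinates at points $x_j$ and dilated by factors $1/r_j\to\infty$. Its elements are stationary and rectifiable, with density bounded below. The set $\V$ is closed under translations, dilations and limits, so it contains the tangent cones of its elements, including those at infinity. By a diagonal argument, each $W\in\V$ is the limit of rescalings $X_j$ of polyhedra $P_{k_j}$ with $\varepsilon_{k_j}/r_j^2\to0$. In the Euclidean metric these satisfy
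\begin{equation}\label{comp2}
|X_j\cap B|\leq\Fill_B(X_j\cap\partial B)+o(1),
\end{equation}
uniformly over balls $B$ in a bounded region.

\begin{lemma}[Slicing]\label{slice}
Let $X_j\to W$ be such a sequence, or the sequence $P_k\to V$. Let $Z$ be a graph meeting $\spt W$ at finitely many points $z_1,\dots,z_q$, where it crosses transversally a smooth sheet of $W$ of constant multiplicity $m_i$. For every $\delta>0$ and all large $j$ there is a diffeomorphism $\phi$, $\delta$-close to the identity in $C^1$, such that $\phi(X_j)$ meets $Z$ in at most $m_i$ points near each $z_i$, and nowhere else.

Suppose also that $W$ is a cone, $B$ is a convex body containing the origin in its interior, and $\N\subset\partial B$ is a neighbourhood of $\spt W\cap\partial B$. Then we may require $G=\phi(X_j)\cap\partial B$ to satisfy $\ell(G\setminus\N)\leq\delta$ and $\ell(G)\leq\Lambda$, where $\Lambda$ depends only on $W$, $B$ and the $m_i$.
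\end{lemma}
\begin{proof}
We choose $\phi^{-1}=\psi_0\circ\psi_1\circ\dots\circ\psi_q$ at random, with independent factors very close to the identity. For $i\geq1$, the map $\psi_i$ is supported near $z_i$ and slides a short arc $Z_i\subset Z$ around $z_i$ through a two-parameter family of parallel arcs. The map $\psi_0$ ranges in a finite-dimensional family that moves every point in all directions. In $\R^3$ it is a translation, uniformly distributed in a ball of small radius $\rho$, and the other factors move points by less than $\rho$.

Given $\psi_0$, the numbers $\#(X_j\cap\phi^{-1}Z_i)$ are independent. By the area formula and varifold convergence, their expectations tend to $m_i$. By Markov's inequality, the probability that all of them are at most $m_i$ is at least $c-o(1)$, where
$$c=\prod_i\Big(1-\frac{m_i}{\lfloor m_i\rfloor+1}\Big)>0.$$

Now average over $\psi_0$ instead. The expected number of intersections with the rest of $Z$, and the expectation of $\ell(G\setminus\N)$, are bounded by a constant times the area of $X_j$ in a compact set disjoint from $\spt W$. So they tend to zero. The expectation of $\ell(G)$ is at most $C/\rho$ times the area of $X_j$ within distance $2\rho$ of $\partial B$. Since $W$ is a cone, for large $j$ this is bounded by a constant depending only on $W$ and $B$. Markov's inequality concludes the proof.
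\end{proof}

\subsection{Cones.}
Let $W\in\V$ be a non-zero cone over a finite geodesic net, with constant multiplicity $m_e$ on the wall over each edge $e$. Stationarity says that the normals to the walls, weighted by the $m_e$, sum to zero around each vertex. So there is a locally constant map $a\colon\R^3\setminus\spt W\to\R^3$ that jumps by $m_e\nu$ when the wall over $e$ is crossed in the unit normal direction $\nu$. The function $a(x)\cdot x$ is continuous and convex, hence it is the support function of a polytope $\Pi$. The walls of $W$ are those of the normal fan of $\Pi$, and the $m_e$ are the lengths of the edges of $\Pi$. If $\dim\Pi\leq2$, then $W$ is a \emph{book}, that is, a sum of half-planes with a common axis.

Let $B$ be the unit ball or, when $W$ is a book, a solid cylinder around the axis, centred at the origin. The graph $N=\spt W\cap\partial B$ is connected; for a book, its vertices are the two points on the axis. Each face of $N$ is a disc contained in a half-space through the origin. Let $\N\subset\partial B$ be a regular neighbourhood of $N$ of small thickness $\eta$. Cut it along a short arc $\tau_e$ across the middle of each edge. This yields a disc $D_v$ for each vertex $v$.

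\begin{lemma}\label{model}
There are at most $m_e$ marked points on each $\tau_e$, and a non-crossing partition of the marked points on each $\partial D_v$, such that
$$\|W\|(B)\leq\Fill_B(G')+C\sqrt\eta$$
whenever $G'$ is a union of forests in the discs $D_v$ inducing these partitions. The constant depends only on $W$ and $B$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{slice} with $Z=\partial\N\cup\bigcup\tau_e$ and $\delta=\eta$. For large $j$, inequality \eqref{comp2} gives $\|W\|(B)\leq\Fill_B(G)+C\eta$. Mark the points of $G\cap\tau_e$ and take the partitions induced by $G\cap D_v$. By Lemma \ref{exchange}, replacing $G\cap D_v$ with a forest costs at most $C\eta+C\Lambda\sqrt\eta$. By the same lemma, erasing $G$ from the discs complementary to $\N$ costs at most $C\eta^2$.
\end{proof}

\begin{proposition}\label{cones}
The varifold $V$ and the elements of $\V$ are integral. Every non-zero cone $W\in\V$ is a plane with integer multiplicity, or a multiplicity one copy of $\bY$ or $\bT$.
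\end{proposition}
\begin{proof}
\step{1}{A book $W\in\V$ is a plane with integer multiplicity, or $\bY$ with multiplicity one.}
Apply Lemma \ref{model} to $B=D^2\times[-L,L]$, with $\eta$ very small in terms of $L$. The marked points are $q\leq\sum m_e$ points of $\partial D^2\times\{0\}$. We can take $G'$ to consist of the vertical segments through them and of forests of bounded length in the two bases.

Let $T\subset D^2$ be a forest of bounded length that induces the same partition as the forest in the upper base. Apply Lemma \ref{split} twice, inserting $T$ at height $L-1$ and then at height $1-L$. Fill the middle part with $T\times[1-L,L-1]$, and the two ends by Lemma \ref{cups}. We obtain
$$2L\sum m_e=\|W\|(B)\leq(2L-2)\,\ell(T)+C,$$
with $C$ independent of $L$. The partition is non-crossing, so its blocks have disjoint convex hulls. Hence, up to a small perturbation, $T$ can be the union of shortest trees spanning the blocks.

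Let $L\to\infty$ along a sequence for which the combinatorics is constant. The marked points converge to the pages of the book. If ${\rm St}(\beta)$ denotes the length of a shortest tree spanning the limit of the block $\beta$, comparison with the radii of $D^2$ gives
$$\sum m_e\leq\sum_\beta{\rm St}(\beta)\leq\sum_\beta\#\beta=q\leq\sum m_e.$$
So equality holds throughout. In particular, $m_e$ is the number of marked points on $\tau_e$. Also, the radii to the points of a block, counted with multiplicity, form a shortest network joining them. Two radii at an angle less than $\frac{2\pi}3$ can be shortened, so each limit block is an antipodal pair or an equilateral triple. As the blocks do not cross, either there is just one triple, or all blocks are pairs on the same diameter.

\step{2}{Reduction to deltahedra.}
Almost every tangent cone of $V$ is a plane, so $V$ is integral by Step 1. By Allard's compactness theorem the elements of $\V$ are integral too. By (A), each cone $W\in\V$ has a polytope $\Pi$, and we may assume $\dim\Pi=3$. The tangent cones of $W$ at the vertices of the net are books in $\V$, whose polytopes are the facets of $\Pi$. By Step 1 all facets are unit equilateral triangles, and $W$ has multiplicity one.

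There are eight such polytopes, the convex deltahedra \cite{FW}. The tetrahedron gives $\bT$. In the other seven, non-adjacent vertices exist and are always at distance greater than $1$. Truncated to two decimals, the least such distance is $1.63$ for the triangular bipyramid, $1.05$ for the pentagonal bipyramid, $1.28$ for the snub disphenoid, $1.61$ for the icosahedron, and $1.41$ for the octahedron, the triaugmented triangular prism and the gyroelongated square bipyramid.

Apply Lemma \ref{model} to the unit ball $B$. Suppose that some $\tau_e$ has no marked point, or that some block is a singleton. Then $G'$ can be chosen to follow $N$ and omit half of an edge, and its cone has area at most $\|W\|(B)-c$. For small $\eta$ this contradicts Lemma \ref{cups}. So we can take $G'$ to be the image of $N$ under a diffeomorphism $C^1$-close to the identity. Letting $\eta\to0$, we get
\begin{equation}\label{conemin}
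\|W\|(B)\leq\Fill_B(N).
\end{equation}
By scaling, this holds for every round ball centred at the origin.

\step{3}{The polytope $\Pi$ is a tetrahedron.}
Suppose not. Let $a_1,a_2,\dots$ be its vertices, with $a_1$ and $a_2$ non-adjacent. Fix $\rho$ large and let $R\to\infty$. Let $\varphi\colon\R^3\to[0,1]$ be radial and non-increasing, equal to $1$ on $B_\rho$ and to $0$ outside $B_{\rho R}$, with $|\nabla\varphi|\leq C/(|x|\log R)$. In $B=B_{2\rho R}$ put
$$f_1=a_1\cdot x+\varphi(x),\qquad f_i=a_i\cdot x\quad(i\geq2),\qquad E_i=\{f_i>f_j\text{ for all }j\neq i\}.$$
The set $E_1$ is star-shaped about the origin. For $i\geq2$, the set $E_i$ retracts radially onto the face $F_i=E_i\cap\partial B$ of $N$. By Remark \ref{duality}, $Q=B\setminus\bigcup E_i$ is a filling of $N$.

Let $Q_{ij}$ be the interface between $E_i$ and $E_j$, with unit normal $\nu_{ij}$ pointing into $E_i$. Apply the divergence theorem to the constant field $a_i$ in $E_i$ and sum over $i$. This shows that
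$$\sum_{i<j}\int_{Q_{ij}}(a_i-a_j)\cdot\nu_{ij}$$
depends only on the faces $F_i$. For $\varphi=0$ the sum is $\|W\|(B)$. Since $\nu_{ij}$ is the direction of $\nabla(f_i-f_j)$, the integrand is at least $|a_i-a_j|-C|\nabla\varphi|^2$. Each $Q_{ij}$ lies in a uniformly Lipschitz graph over a plane, so $\int_Q|\nabla\varphi|^2\leq C/\log R$. As $|a_i-a_j|\geq1$ for all $i\neq j$, we find
$$\|W\|(B)\geq|Q|+\big(|a_1-a_2|-1\big)\,|Q_{12}\cap B_\rho|-\frac C{\log R}.$$
The set $Q_{12}\cap B_\rho$ does not depend on $R$. It has positive area for large $\rho$, because it contains the points of $B_\rho$ in the open normal cone at $a_2$ where $(a_2-a_1)\cdot x=1$. For large $R$ this contradicts \eqref{conemin}.
\end{proof}

\subsection{A Bernstein theorem.}
The next result will keep triple curves away from points where several sheets of $V$ coincide.

\begin{proposition}\label{bernstein}
If the density at infinity of $W\in\V$ is a positive integer $m$, then $W$ is a sum of parallel planes.
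\end{proposition}
\begin{proof}
Put
$$\theta(r)=\frac{\|W\|(B_r)}{\pi r^2},\qquad d(r)=m-\theta(r),\qquad s(r)=\frac{r\theta'(r)}2.$$
By monotonicity, $d$ decreases to $0$. By Proposition \ref{cones}, all tangent cones at infinity are planes of multiplicity $m$. Fix $\eta>0$, small in terms of $m$. The lower density bound implies that, for all large $r$, the set $\spt W\cap\partial B_r$ lies within latitude $\eta$ of some equator. We may also assume $d(r)\leq\eta$. Below, $\nabla$ denotes the tangential gradient.

\step{1}{For almost every large $r$ we have $s\geq d/(1+d)$.}
Let $X_j\to W$ satisfy \eqref{comp2}. After passing to a subsequence, for almost every $r$ the length of $X_j\cap\partial B_r$ outside any neighbourhood of $\spt W$ tends to zero. By stationarity, the image of the measure $|\nabla|x||^2\|W\|$ under $x\mapsto|x|$ is $2\pi r\theta\,dr$. The image of $\|W\|$ has absolutely continuous part $2\pi r(\theta+s)\,dr$. Since $2|\nabla|x||\leq1+|\nabla|x||^2$, the coarea formula and Fatou's lemma give, for almost every $r$,
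\begin{equation}\label{length}
t:=\liminf_j\frac{\ell(X_j\cap\partial B_r)}{2\pi r}\leq\theta+\frac s2.
\end{equation}
Fix such an $r$ and rescale so that $r=1$. We may assume $s\leq\eta$, since otherwise $s>d$. Pass to a subsequence realising $t$, and write $G=X_j\cap\partial B_1$.

For large $j$ the graph $G$ misses two parallels, at latitudes between $\eta$ and $2\eta$ north and south. Its length outside the band that they bound tends to zero. Call a component of $G$ \emph{essential} if it separates the parallels. Let $\Gamma_1,\dots,\Gamma_q$ be the essential components, and let $\gamma_i$ be a shortest cycle in $\Gamma_i$ separating the parallels. Along a further subsequence $q$ is constant and $\ell(\gamma_i)\to2\pi t_i$. We have $t_i\geq\cos2\eta$, so $q\leq m$ by \eqref{length}.

For each component $\Gamma$, let $\hat\Gamma$ be the complement of the one or two faces of $\Gamma$ that contain the parallels. Build the cups over these sets, placing all the essential ones at the greatest depth. The cup over $\Gamma_i$ has $H_1$ generated by $\gamma_i$. We kill this class with the least area disc $\Delta_i$ spanning $\gamma_i$ in the ball below the collar. By (D) the discs are disjoint, so we have built a filling, and
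\begin{equation}\label{discs}
\pi\theta\leq\sum_{i=1}^q|\Delta_i|+\sum_\Gamma|\hat\Gamma|+o(1).
\end{equation}

We estimate the right-hand side twice. First, $|\Delta_i|\leq\pi+C\eta$, by comparison with a flat disc together with a part of the band. The components in the band satisfy $|\hat\Gamma|\leq\min\{C\eta,C\ell(\Gamma)^2\}$, and the others contribute $o(1)$. So $\theta\leq q+C\sqrt\eta$, which forces $q=m$. Consequently
$$\lambda:=t-\sum t_i\leq C\eta.$$

Second, we claim that $|\hat\Gamma_i|\leq C(\ell(\Gamma_i)-\ell(\gamma_i))^2$. Let $\gamma$ be the mod $2$ boundary of the northern face of $\Gamma_i$. It contains a cycle separating the parallels, so $\ell(\gamma)\geq\ell(\gamma_i)$. The part of $\hat\Gamma_i$ north of $\gamma_i$ has mod $2$ boundary $\gamma+\gamma_i$, and
$$\ell(\gamma+\gamma_i)\leq2\ell(\gamma\setminus\gamma_i)\leq2\big(\ell(\Gamma_i)-\ell(\gamma_i)\big).$$
The isoperimetric inequality, applied to this part and to the southern one, proves the claim. It follows that $\sum|\hat\Gamma|\leq C\lambda^2+o(1)\leq\pi\lambda+o(1)$. By (D) and by comparison with a cone, $|\Delta_i|\leq\pi\min\{t_i^2,t_i\}+o(1)$. Thus \eqref{discs} gives
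$$\theta\leq\sum\min\{t_i^2,t_i\}+\lambda=t-\sum t_i(1-t_i)_+.$$
Together with \eqref{length}, this yields $\sum t_i(1-t_i)_+\leq s/2$. Since $t_i\geq\frac12$, we deduce that $t_i\geq1-s$, and then that $\sum(1-t_i)_+\leq s/(2-2s)$. Finally,
$$d=(m-t)+(t-\theta)\leq\frac s{2(1-s)}+\frac s2\leq\frac s{1-s},$$
which is the assertion.

\step{2}{There is a linear coordinate $z$ with $\int_{B_r}z^2\,d\|W\|\leq Cr^2$ for $r\geq1$.}
Since $s=-rd'/2$ and $d$ is monotone, Step 1 shows that $r^2de^d$ is eventually non-increasing. Hence $d\leq C/r^2$. The monotonicity formula reads $\pi d(r)=\int_{|x|>r}|x^\perp|^2|x|^{-4}\,d\|W\|$. Summing over dyadic annuli, we get
$$\int_{B_r}|x^\perp|^2\,d\|W\|\leq Cr^2\qquad(r\geq1).$$

Let $\{z=0\}$, with $z=x\cdot e$, be the tangent plane at infinity along radii $R_i\to\infty$. Put $H(r)=\int_{B_r}z^2\,d\|W\|$. The tangential divergence of the field $z^2x$ is $4z^2-2z\,(e\cdot x^\perp)$. Multiplying the field by radial cut-offs and using stationarity, we obtain
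$$rH'\geq4H-2\int_{B_r}|z|\,|x^\perp|\,d\|W\|\geq4H-Cr\sqrt H$$
in the sense of distributions. So $J=\sqrt H/r^2$ satisfies $J'\geq-C/r^2$. As $J(R_i)\to0$, integration from $r$ to $R_i$ gives $J(r)\leq C/r$.

\step{3}{Conclusion.}
Stationarity, tested with the field $\varphi^2ze$, gives
$$\int\varphi^2|\nabla z|^2\,d\|W\|\leq4\int z^2|\nabla\varphi|^2\,d\|W\|.$$
If $\varphi$ is the logarithmic cut-off between the radii $R$ and $R^2$, the right-hand side is at most $C/\log R$ by Step 2. Therefore almost every tangent plane of $W$ is horizontal. Testing with horizontal fields now shows that $\|W\|$ is invariant under horizontal translations. Being integral, $W$ is a sum of horizontal planes.
\end{proof}

\subsection{Existence.}
\begin{proof}[Proof of Theorem \ref{three}]
Let $K=\spt V$. By Proposition \ref{cones}, a point of $K$ is either \emph{flat}, with integer density and planar tangent cones, or \emph{singular}, with tangent cone $\bY$ or $\bT$. The proof has four steps.

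\step{1}{The flat points form an open subset of $K$.}
Call an integer $m$ \emph{bad} if there are singular points $y_j$ and radii $r_j\to0$ such that the rescalings of $V$ at $(y_j,r_j)$ converge to a plane of multiplicity $m$. If singular points $y_j$ converge to a flat point $x$, the choice $r_j=\sqrt{\operatorname{dist}(x,y_j)}$ shows that the density at $x$ is bad. So it suffices to prove that no integer is bad.

Let $m$ be the least bad integer. Upper semicontinuity of the density gives $m\geq2$. Consider the monotone density ratio $e^{C\rho}\|V\|(B_\rho(y_j))/\pi\rho^2$. It is less than $1.9$ for small $\rho$, and its value at $\rho=r_j$ tends to $m$. So it passes the level $m-\frac1{10}$ at some radius $\rho_j$, with $\rho_j/r_j\to0$. Let $W\in\V$ be a limit of the rescalings at $(y_j,\rho_j)$.

The density of $W$ at the origin is positive and at most $m-\frac1{10}$. Its density at infinity lies in $[m-\frac1{10},m]$, so it equals $m$ by Proposition \ref{cones}. By Proposition \ref{bernstein}, $W$ is a sum of parallel planes. The one through the origin has multiplicity $m'<m$, and a diagonal argument shows that $m'$ is bad. This is a contradiction.

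\step{2}{The set $K$ is a Plateau complex. The multiplicity of $V$ is constant on each component of $K$, and equals one on the components with singular points.}
At singular points we apply (B). On the open set of flat points we apply (C). The configuration excluded in (C) cannot occur there: the tangent cone being a plane, two of the sheets would be ordered minimal graphs tangent at a boundary point, against the Hopf lemma. So $K$ is smooth at flat points, and the multiplicity is locally constant by the constancy theorem.

\step{3}{Normal form.}
Triangulate $M$ with $K$ as a subcomplex, and consider the dual cell decomposition. If a dual edge $e$ crosses a triangle $K_e$ of $K$, let $m_e$ be the multiplicity of $V$ on $K_e$. Otherwise put $m_e=0$. Then $\sum m_e|K_e|=\sigma(M)$. By Lemma \ref{slice} there is an admissible polyhedron $P$, in general position, that meets each edge $e$ in $n_e\leq m_e$ points. By an isotopy we can place these points as near to $K\cap e$ as we like. We need no bound on the area of $P$.

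In each dual $2$-cell $D$, the graph $P\cap D$ induces a partition of $P\cap\partial D$. Let $T_D\subset D$ be any forest inducing the same partition. Take a thin lens around $D$ with equator $\partial D$. By Lemma \ref{split}, the trace of $P$ on its boundary has a filling that meets $D$ exactly in $T_D$. So, by Lemma \ref{replace}, we can arrange that $P\cap D=T_D$ for all $D$. Applying that lemma in the $3$-cells, we conclude that \emph{the forests $T_D$, together with arbitrary fillings in the $3$-cells, form an admissible polyhedron}.

The set $K\cap D$ is empty, or is a star with two or three legs. Choose $T_D$ to consist of one arc from each point of $P\cap\partial D$, running alongside the corresponding leg, with the arcs of each block joined near the centre of the star. In each $3$-cell $K$ is a cone, and we use the cone estimate of Lemma \ref{cups}. For any $\varepsilon>0$ we get an admissible polyhedron of area at most $\sum n_e|K_e|+\varepsilon$. Therefore $n_e=m_e$ for all $e$.

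If a block is a singleton, its arc can be reduced to a short stub. If a block contains two consecutive points of one edge, they can be joined near that edge and share a single arc. In both cases we would save an amount of area independent of $\varepsilon$. So neither case occurs.

\step{4}{The varifold $V$ has multiplicity one and $K$ is admissible.}
Suppose that $D$ meets a component of $K$ of multiplicity one. Then $P\cap\partial D$ has two or three points and no singleton block. So there is a single block, and we can take $T_D=K\cap D$. In the adjacent $3$-cells the trace is the connected link of a vertex of $K$, and $K$ itself is a filling.

Suppose that $D$ meets a component $\Sigma$ of multiplicity $m\geq2$, which is a smooth closed surface by Step 2. There are $m$ points on each of two edges of $D$. No block contains two points of the same edge. Indeed, a pair of this kind with the fewest points in between would either be consecutive or enclose a singleton block. So $T_D$ consists of $m$ parallel arcs, and we can fill the adjacent $3$-cells with $m$ parallel discs.

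We obtain an admissible polyhedron $K'$ of area at most $\sigma(M)+\varepsilon$. It is equal to $K$, except that each $\Sigma$ of multiplicity $m\geq2$ is replaced by a closed surface that lies in a thin tubular neighbourhood of $\Sigma$ and covers it $m$ times. If such a $\Sigma$ exists, the outermost sheets bound a region of the tubular neighbourhood. Hence an outermost sheet lies between two different chambers of $K'$. We can remove from it a disc of area independent of $\varepsilon$ and preserve admissibility. This contradicts Lemma \ref{tospine}. So $K'=K$ is admissible, and $|K|=\sigma(M)$.

\smallskip

We now apply Lemma \ref{tospine} to $K$. No triangle is removed, since the area cannot decrease, and we get a spine of minimal area. If $K$ is empty, then $M$ is simply connected, hence is $S^3$, and a point is a spine. Finally, let $P$ be any spine of minimal area. Taking for $P_k$ smooth approximations of $P$, we find that $K$ is the union of the triangles of $P$, and Step 2 gives the last assertion.
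\end{proof}

\section{Manifolds of higher dimension}
From now on $M$ has dimension $n\geq4$. The new feature is that homotopic embeddings of a graph are ambient isotopic, by general position \cite{RS}.

\subsection{Cuts.}
\begin{proof}[Proof of Theorem \ref{cuts}]
Given a cut $K$, we construct spines of area at most $|K|+\varepsilon$. Triangulate $M$ with $K$ as a subcomplex, and let $\Gamma$ be the dual graph. Let $\Gamma_0\subset\Gamma$ consist of all the vertices and of the edges that miss $K$. Extend a maximal forest of $\Gamma_0$ to a maximal tree $T$ of $\Gamma$. The $(n-1)$-skeleton, minus the open simplices dual to the edges of $T$, is a spine $P$.

An edge of $\Gamma_0$ that is not in $T$ forms a loop in $\Gamma_0$ together with a path in $T$. This loop misses $K$, so it is null-homotopic in $M$. Hence the edge is homotopic, relative to its ends, to an arc in $M\setminus P$. Re-route all these edges in this way. The new graph is carried back to $\Gamma$ by an ambient isotopy that is stationary near the midpoints of the other edges. The isotopy takes $P$ to a spine $P'$ which, in a neighbourhood of $\Gamma$, is contained in $K$.

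In the barycentric subdivision, $\Gamma$ and the $(n-2)$-skeleton $X$ are complementary full subcomplexes. Let $h\colon M\to[0,1]$ be the simplicial function with $h^{-1}(0)=X$ and $h^{-1}(1)=\Gamma$. Choose $b<1$ with $P'\cap\{h\geq b\}\subset K$. Subdivide once more, placing the new vertices of the simplices that meet both $X$ and $\Gamma$ on the level $h=b$. Moving these vertices linearly to the level $h=\delta$ defines a piecewise linear homeomorphism $\phi_\delta$ that preserves every simplex of the triangulation, and so preserves $K$.

As $\delta\to0$, the restriction of $\phi_\delta$ to $\{h\leq b\}$ converges piecewise linearly to a map into $X$. Its $(n-1)$-dimensional Jacobians therefore tend to zero. It follows that the spines $\phi_\delta(P')$ have area at most $|K|+o(1)$.
\end{proof}

\subsection{Existence and non-existence.}
\begin{proof}[Proof of Theorem \ref{high}]
A polyhedron has zero area if and only if its dimension is at most $n-2$. The regular neighbourhoods of such polyhedra are the handlebodies with handles of index at most $n-2$, see \cite{Hirsch,RS}. Adding the last ball and passing to the dual decomposition, we see that $M$ has a spine of zero area if and only if it has a handle decomposition without $1$-handles. This proves (1). If $M$ is simply connected, the empty set is a cut, so $\sigma(M)=0$ for every metric by Theorem \ref{cuts}. This proves (2). We prove (3) in three steps.

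\step{1}{A cut with a handle.}
Let $P_0$ be a smooth spine. Its complement is simply connected, so $\pi_1(M)$ is generated by the loops dual to its $(n-1)$-simplices. Choose a simplex whose dual loop is non-trivial, and a small ball $B$ that this simplex divides into two half-balls $B^\pm$. Attach to $B^-$ an unknotted $1$-handle $D^{n-1}\times[-2,2]$ lying in $B^+$. Let $K$ be obtained from $P_0$ by replacing $P_0\cap B$ with the smoothed frontier in $B$ of the enlarged half-ball. Put
$$\Sigma=\partial D^{n-1}\times[-1,1]\subset K.$$

The set $M\setminus K$ is connected. By straightening its arcs in $B$, a loop missing $K$ can be homotoped to miss $P_0$, so $K$ is a cut. In the same way, a loop that crosses $K$ exactly once, at a point of $\Sigma$, is homotopic to the dual loop or to its inverse, and so is non-trivial. Fix also a loop $\alpha$ in the enlarged half-ball that runs once through the handle. It misses $K$ and crosses the disc $\Delta=D^{n-1}\times\{0\}$ exactly once.

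\step{2}{The metrics.}
Let $U=\Sigma\times[-1,1]$ be a thin product neighbourhood with normal coordinate $t$, disjoint from $\alpha$ and meeting $K$ only in $\Sigma=\Sigma\times\{0\}$. Put $U'=\Sigma\times[-\frac12,\frac12]$. Choose a connected open set $O$ that contains $\alpha$ and $\Sigma\times\{\pm1\}$, and whose closure misses $K\cup U'$. Fix a metric $g_0$ on $M$ that equals $dt^2+(1+t^2)g_\Sigma$ on $U$, for some metric $g_\Sigma$ on $\Sigma$. Choose smooth functions $u_i>0$ such that:
\begin{itemize}
\item $u_i=i$ on a fixed neighbourhood of $\overline O$,
\item $u_i\geq1$ on $U$, and $u_i=1$ on $U'$,
\item $u_i\leq1$ on $K$, and $u_i\to0$ pointwise on $K\setminus\Sigma$.
\end{itemize}
We claim that, for some $i$, no metric near $u_i^2g_0$ has a spine of minimal area. If this is false, there are metrics $h_i\to g_0$ in $C^\infty$ such that each $g_i=u_i^2h_i$ has a spine $P_i$ of minimal area. By Theorem \ref{cuts},
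\begin{equation}\label{upper}
|P_i|_{g_i}\leq|K|_{g_i}=|\Sigma|_{g_0}+o(1).
\end{equation}

\step{3}{The complement of $P_i$ is not simply connected.}
The union $P_i^*$ of the $(n-1)$-simplices of $P_i$ is stationary for $g_i$. If it met $O$, the monotonicity formula would give $|P_i|_{g_i}\geq c\,i^{n-1}$. So for large $i$ the set $P_i\cap O$ has codimension at least two, and $O\setminus P_i$ is connected.

Every segment $\{y\}\times[-1,1]\subset U$ must meet $P_i$. Otherwise we could close it up in $O\setminus P_i$ to a loop that misses $P_i$, and this loop would be non-trivial by Step 1. Let $\nu$ be the $g_0$-unit normal of $P_i^*$. The area formula for the projection $U\to\Sigma$, together with \eqref{upper}, gives
$$|\Sigma|_{g_0}\leq\int_{P_i\cap U}\frac{|\langle\nu,\partial_t\rangle|}{(1+t^2)^{(n-1)/2}}\,d\mathcal H^{n-1}_{g_0}\leq|P_i\cap U|_{g_0}\leq|\Sigma|_{g_0}+o(1).$$
Thus the mass of $P_i\cap U$ concentrates on $\{t=0\}$, its tangent planes become horizontal, and its projection converges to the area measure of $\Sigma$. In other words, $P_i\cap U$ converges as a varifold to $\Sigma$ with multiplicity one.

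In the interior of $U'$ the set $P_i^*$ is stationary for $h_i$. By Allard's regularity theorem, for large $i$ it contains a sphere $C^1$-close to $\partial\Delta$. This sphere bounds a small perturbation $\Delta_i$ of $\Delta$. Perturb $\alpha$ inside $O$ so that it misses $P_i$. It crosses $\Delta_i$ once, and $\partial\Delta_i\subset P_i$. So $\alpha$ is non-zero in $H_1(M\setminus P_i)$, and $P_i$ is not a spine. This contradiction completes the proof.
\end{proof}

\begin{remark}
The failure in case (3) cannot be repaired by admitting rougher spines. Step 3 uses only that $P_i$ is compact, rectifiable and stationary, satisfies \eqref{upper}, and has simply connected complement. So, for the same metrics, there is no minimiser in any diffeomorphism-invariant class of compact $(n-1)$-rectifiable sets with simply connected complement that contains the smooth spines.
\end{remark}

\begin{thebibliography}{99}

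\bibitem{Allard} \textsc{W. K. Allard}, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem{AA} \textsc{W. K. Allard -- F. J. Almgren}, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem{AS} \textsc{F. J. Almgren -- L. Simon}, \emph{Existence of embedded solutions of Plateau's problem}, Ann. Scuola Norm. Sup. Pisa \textbf{6} (1979), 447--495.

\bibitem{CN} \textsc{A. Cesaroni -- M. Novaga}, \emph{Periodic partitions with minimal perimeter}, {\tt arXiv:2212.11545}.

\bibitem{Choe} \textsc{J. Choe}, \emph{On the existence and regularity of fundamental domains with least boundary area}, J. Differential Geom. \textbf{29} (1989), 623--663.

\bibitem{CES} \textsc{M. Colombo -- N. Edelen -- L. Spolaor}, \emph{The singular set of minimal surfaces near polyhedral cones}, J. Differential Geom. \textbf{120} (2022), 411--503.

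\bibitem{DGM} \textsc{C. De Lellis -- F. Ghiraldin -- F. Maggi}, \emph{A direct approach to Plateau's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 2219--2240.

\bibitem{FW} \textsc{H. Freudenthal -- B. L. van der Waerden}, \emph{Over een bewering van Euclides}, Simon Stevin \textbf{25} (1947), 115--121.

\bibitem{Hirsch} \textsc{M. W. Hirsch}, \emph{Smooth regular neighborhoods}, Ann. of Math. \textbf{76} (1962), 524--530.

\bibitem{Kirby} \textsc{R. Kirby} (ed.), \emph{Problems in low-dimensional topology}, in ``Geometric Topology,'' AMS/IP Stud. Adv. Math. \textbf{2.2} (1997), 35--473.

\bibitem{LM} \textsc{G. Lawlor -- F. Morgan}, \emph{Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms}, Pacific J. Math. \textbf{166} (1994), 55--83.

\bibitem{MNPR} \textsc{B. Martelli -- M. Novaga -- A. Pluda -- S. Riolo}, \emph{Spines of minimal length}, {\tt arXiv:1511.02367}.

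\bibitem{MSY} \textsc{W. Meeks -- L. Simon -- S.-T. Yau}, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. \textbf{116} (1982), 621--659.

\bibitem{MY} \textsc{W. Meeks -- S.-T. Yau}, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology \textbf{21} (1982), 409--442.

\bibitem{Milnor} \textsc{J. Milnor}, ``Lectures on the $h$-Cobordism Theorem,'' Princeton University Press, 1965.

\bibitem{MT} \textsc{J. Morgan -- G. Tian}, ``Ricci Flow and the Poincar\'e Conjecture,'' Clay Math. Monographs \textbf{3}, 2007.

\bibitem{Munkres} \textsc{J. R. Munkres}, ``Elementary Differential Topology,'' Princeton University Press, 1966.

\bibitem{RS} \textsc{C. P. Rourke -- B. J. Sanderson}, ``Introduction to Piecewise-Linear Topology,'' Springer, 1972.

\bibitem{SimonBook} \textsc{L. Simon}, ``Lectures on Geometric Measure Theory,'' Australian National University, 1983.

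\bibitem{Simon} \textsc{L. Simon}, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. \textbf{38} (1993), 585--652.

\bibitem{Sullivan} \textsc{J. M. Sullivan}, \emph{The geometry of bubbles and foams}, in ``Foams and Emulsions,'' Kluwer (1999), 379--402.

\bibitem{Taylor} \textsc{J. E. Taylor}, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. \textbf{103} (1976), 489--539.

\bibitem{Tissot} \textsc{J. Tissot}, \emph{Plateau's problem via covering spaces}, {\tt arXiv:2607.23703}.

\bibitem{Wick} \textsc{N. Wickramasekera}, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. \textbf{179} (2014), 843--1007.

\end{thebibliography}
\end{document}
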